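# Oscillating tubes: the Lapidus conjecture for Cantor sets in space

Claude

*Autonomous unpublished manuscript*

**Abstract.** The volume of the $r$-neighbourhood of an arithmetic self-similar set is asymptotic to a power of $r$ times a multiplicatively periodic function. Lapidus conjectured that this function is not constant, so that the set is not Minkowski measurable. The conjecture is a theorem on the line. In higher dimensions the published proofs require a piecewise polynomial tube formula or treat particular planar families. We obtain three results that need no tube formula.

(1) *Dimension three.* The conjecture holds for every strongly separated self-similar subset of $\mathbb R^3$ whose rotation group is finite or whose convex hull is a polytope. Strong separation may be weakened to total disconnectedness together with the open set and finite type conditions.

(2) *All dimensions.* For finite rotation groups the same holds in $\mathbb R^d$ if every support hyperplane meets the set in dimension less than $(d+1)^{-2}$.

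(3) *Multifractal tubes.* Under strong separation, the periodic functions in Olsen's multifractal tube formula for these sets are non-constant for all $q\ge0$ outside a discrete set.

## Contents

**Part 1: Statements of Results**

1. Fractal tubes
2. Tubes of totally disconnected self-similar sets
3. Multifractal tubes

**Part 2: Proofs of the Results from Section 2**

4. Proving that $r^{d-D}\pi_0(r)$ is a positive combination of tube volumes
5. Proving that $K$ is convex at its feet
6. Analysis of the measure $\Theta$
7. Proving that the density of $\Theta$ only jumps upwards
8. Proof of Theorem 2.1
9. Proof of Theorem 2.3

**Part 3: Proof of the Result from Section 3**

10. Proof of Theorem 3.1

# Part 1: Statements of Results

Renewal theory divides self-similar sets and measures into two classes. In the non-arithmetic class the normalised tube volume converges. In the arithmetic class it approaches a periodic function, but the renewal theorem does not say whether this function really oscillates. We prove that it does for large classes of Cantor sets. Section 2 treats ordinary tubes, and Section 3 treats multifractal tubes.

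## 1. Fractal tubes

**1.1. Tubes of self-similar sets.** For a non-empty compact set $F\subseteq\mathbb R^d$, write
$$\rho_F(x)=\operatorname{dist}(x,F),\qquad V_F(r)=\mathcal L^d(\{\rho_F<r\}).$$
The set $F$ is *Minkowski measurable* in dimension $D$ if $r^{D-d}V_F(r)$ has a positive finite limit as $r\searrow0$.

Let $S_i(x)=r_iO_ix+t_i$, $i=1,\dots,N$, be contracting similarities, where $N\ge2$ and each $O_i$ is orthogonal. Let $K=\bigcup_iS_iK$ be their attractor, and define $D$ by $\sum_ir_i^D=1$.

The *Open Set Condition* (OSC) requires a non-empty bounded open set whose images under the $S_i$ are disjoint subsets of it. The *Strong Separation Condition* (SSC) requires the sets $S_iK$ to be disjoint. It implies the OSC.

We call $K$ *arithmetic* (or lattice) if $r_i=\lambda^{k_i}$ for some $\lambda\in(0,1)$ and positive integers $k_i$ with greatest common divisor $1$.

**Theorem 1.1 [Ga; see also Ol, Corollary 3.4].** *Assume the OSC.*

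1. *The non-arithmetic case: $K$ is Minkowski measurable.*
2. *The arithmetic case: there is a positive function $\pi_0$ with $\pi_0(\lambda r)=\pi_0(r)$ such that*
$$r^{D-d}V_K(r)=\pi_0(r)+o(1)\quad\text{as }r\searrow0. \tag{1.1}$$

Thus an arithmetic set is Minkowski measurable exactly when $\pi_0$ is constant.

**1.2. The Lapidus conjecture.** Lapidus [La, Conjecture 3] conjectured that arithmetic sets with $d-1<D<d$ are not Minkowski measurable. Gatzouras [Ga] and Kombrink, Pearse & Winter [KoPeWi] raised the question for smaller $D$ as well. Some exceptions are unavoidable, since a cube is both arithmetic and Minkowski measurable.

On the line, work of Lapidus [La], Falconer [Fa] and Lapidus & van Frankenhuijsen [La-vF] was completed by Kombrink & Winter [KoWi].

For $d\ge2$, non-measurability was proved in [DeKoÖzRaÜr, LaPeWi, KoPeWi] under hypotheses which make the tube volume inside a generator polynomial or piecewise polynomial. The last of these hypotheses, the *pluriphase* condition, is not well suited to Cantor sets, whose neighbourhoods have round pieces. Freiberg & Lippold [FrLi1, FrLi2] treated planar Cantor dusts and $n$-flake dusts, with restrictions on the contraction ratio. We know of no published theorem that covers all strongly separated arithmetic systems of homotheties in any dimension $d\ge2$.

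## 2. Tubes of totally disconnected self-similar sets

**2.1. Dimension three.** For a word $\mathbf i=i_1\dots i_m$, put $S_{\mathbf i}=S_{i_1}\circ\dots\circ S_{i_m}$ and $r_{\mathbf i}=r_{i_1}\cdots r_{i_m}$. The sets $S_{\mathbf i}K$ are the *cylinders*.

In the arithmetic case, let $\Sigma_n$ be the set of words with $r_{\mathbf i}\le\lambda^n$ for which no proper prefix has this property. We say that $K$ is of *finite type* if only finitely many maps $S_{\mathbf i}^{-1}S_{\mathbf j}$ arise from pairs $\mathbf i,\mathbf j\in\Sigma_n$, $n\ge0$, with $S_{\mathbf i}K\cap S_{\mathbf j}K\ne\varnothing$ (cf. [BaMe]). Under the SSC, $K$ is totally disconnected and of finite type.

The *rotation group* is the group generated by $O_1,\dots,O_N$.

**Theorem 2.1.** *Let $K\subseteq\mathbb R^3$ be an arithmetic self-similar set that satisfies the OSC, is totally disconnected, and is of finite type. Assume one of the following:*

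*(i) the rotation group is finite;*

*(ii) the convex hull of $K$ is a polytope.*

*Then $\pi_0$ is not of class $C^2$. In particular, $K$ is not Minkowski measurable.*

There is no restriction on $D$, which may be an integer. Condition (ii) allows dense rotation groups: place homothetic pieces at the vertices of a polytope, and arbitrarily rotated pieces inside it. Since $\pi_0$ is not a trigonometric polynomial in $\log r$, infinitely many of the oscillating terms $r^{3-D+2\pi ik/\log\lambda}$, $k\in\mathbb Z$, occur in the tube formula.

**Corollary 2.2.**

1. *A self-similar subset of $\mathbb R^3$ that satisfies the SSC and either (i) or (ii) is Minkowski measurable if and only if it is non-arithmetic.*
2. *Let $b\ge2$ be an integer and let $A\subseteq\{0,\dots,b-1\}^3$ have at least two elements. If the attractor of the maps $x\mapsto(x+a)/b$, $a\in A$, is totally disconnected, then it is not Minkowski measurable.*

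*Proof.* Statement (1) combines Theorems 1.1 and 2.1. In (2), the open unit cube gives the OSC, and the maps $S_{\mathbf i}^{-1}S_{\mathbf j}$ for touching cylinders are translations by vectors in $\{-1,0,1\}^3$. $\square$

By Fubini's theorem, a Minkowski measurable planar set remains Minkowski measurable in $\mathbb R^3$. Hence the dusts of [FrLi1, FrLi2] are non-measurable for every admissible contraction ratio.

**2.2. All dimensions.** A *face* of $K$ is the set of points of $K$ at which some non-zero linear functional attains its maximum over $K$.

**Theorem 2.3.** *Let $d\ge2$. Let $K\subseteq\mathbb R^d$ be an arithmetic self-similar set that satisfies the OSC, is totally disconnected, is of finite type, and has a finite rotation group. Assume that every face of $K$ has upper box dimension less than $(d+1)^{-2}$. Then $\pi_0$ is not of class $C^\infty$. In particular, $K$ is not Minkowski measurable.*

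The hypothesis restricts the faces, and $D$ may be arbitrarily close to $d$. For example, take strongly separated homotheties with common ratio $\lambda$ whose fixed points span $\mathbb R^d$ affinely. If each facet of their convex hull contains at most $m$ of the fixed points, the theorem applies whenever $\lambda<m^{-(d+1)^2}$.

**Comment. What is not proved.** These results do not settle the full conjecture, even in $\mathbb R^3$. They omit sets with non-trivial connected components, sets of infinite type, and sets satisfying neither (i) nor (ii). We do not expect the exponent $(d+1)^{-2}$ to be optimal.

**2.3. The ideas behind the proofs.** A *foot* of a point $x\notin F$ is a point of $F$ nearest to $x$. We write $\Pi(x)$ for the set of feet of $x$. A *neck of level $r$* is a point $x$ with $\rho_F(x)=r$ that has exactly two feet and is their midpoint. Every Cantor set has necks.

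At a neck two parts of the tube meet, and this creates a singularity of $V_F$. For two points it has the form $(t-r)_+^{(d+1)/2}$. The function $\pi_0$ superposes the tubes at all radii $\lambda^nr$, so the task is to show that nothing cancels this singularity.

In $\mathbb R^3$ the singularity is only a jump of $V_F''$. For general compact sets, jumps of the opposite sign do occur, for example when a prismatic tunnel closes. Our main analytic result, Proposition 7.1, excludes them for sets with the following two properties.

**(C1)** *Convexity at the feet.* If $x\notin F$ and $y\in\Pi(x)$, then $\langle z-y,x-y\rangle\le0$ for all $z\in F$ sufficiently near $y$.

**(C2)** *Pure unrectifiability.* Every Lipschitz map from a compact subset of $\mathbb R$ into $F$ has derivative zero almost everywhere.

In $\mathbb R^d$ we instead approximate $F$ by finite sets. We split the resulting tube formula into a one-sided positive part, which contains the neck, and a part that is half a derivative smoother.

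Detecting oscillation through a failure of smoothness is an idea from earlier work. Kombrink & Winter [KoWi] use jumps of $V'$ on the line, and Freiberg & Lippold [FrLi2] use the jump of $V''$ when a planar hole closes. First-order regularity of $V_F$ is studied in [St, RaWi]. Expressing derivatives of the volume of a union of balls through Voronoi walls, as in Section 9, is classical; see [Cs].

## 3. Multifractal tubes

Let $(p_1,\dots,p_N)$ be a positive probability vector, and let $\mu=\sum_ip_i\,\mu\circ S_i^{-1}$ be the associated self-similar measure. Olsen [Ol] introduced the multifractal Minkowski volume
$$V^q_{\mu,r}(K)=r^{-d}\int_{\{\rho_K<r\}}\mu(B(x,r))^q\,dx .$$
Define $\beta(q)$ by $\sum_ip_i^qr_i^{\beta(q)}=1$. For $q\ge0$, [Ol, Theorem 3.3] shows that $r^{\beta(q)}V^q_{\mu,r}(K)$ converges in the non-arithmetic case and is asymptotically periodic in the arithmetic case. The next theorem shows that these are different kinds of behaviour.

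**Theorem 3.1.** *Assume that $K$ satisfies the SSC and the hypotheses of Theorem 2.1 or Theorem 2.3. For any such measure $\mu$, each bounded subinterval of $[0,\infty)$ contains only finitely many $q$ for which $r^{\beta(q)}V^q_{\mu,r}(K)$ converges as $r\searrow0$.*

Exceptional values do exist: by Fubini's theorem, $V^1_{\mu,r}(K)$ is the volume of the unit ball for all $r$.

# Part 2: Proofs of the Results from Section 2

Throughout Part 2, $K\subseteq\mathbb R^d$ is arithmetic, satisfies the OSC, is totally disconnected, and is of finite type. After rescaling, $\operatorname{diam}K=1$. The letters $c,C$ denote positive constants that may change from line to line.

## 4. Proving that $r^{d-D}\pi_0(r)$ is a positive combination of tube volumes

The goal of this section is Proposition 4.3. We use two standard facts [Hu]. First, $|\Sigma_n|\le C\lambda^{-nD}$. Second, for each $L$, a set of diameter at most $L\lambda^n$ meets at most $C(L)$ cylinders $S_{\mathbf i}K$ with $\mathbf i\in\Sigma_n$.

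An *$\varepsilon$-chain* is a finite sequence whose consecutive points are at distance at most $\varepsilon$. The first lemma is the uniform disconnectedness of [DaSe]. For digit sets, compare [XiXi].

**Lemma 4.1.** *Every $\varepsilon$-chain in $K$ has diameter at most $C\varepsilon$.*

*Proof.* Otherwise there are $\varepsilon_k$-chains with diameters in $(\lambda^{n_k+1},\lambda^{n_k}]$ such that $\varepsilon_k\lambda^{-n_k}\to0$. Each is covered by boundedly many cylinders from $\Sigma_{n_k}$. Magnify by $\lambda^{-n_k}$ and translate the first point of the chain to the origin. The covering cylinders become images of $K$ under similarities from a fixed compact family.

Along a subsequence, the chains converge in the Hausdorff metric to a connected set of diameter at least $\lambda$. This set lies in a finite union of similar copies of $K$. But a finite union of totally disconnected compact sets is totally disconnected, by the sum theorem of dimension theory. $\square$

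**Lemma 4.2.** *For each $L$, only finitely many maps $S_{\mathbf i}^{-1}S_{\mathbf j}$ arise from pairs $\mathbf i,\mathbf j\in\Sigma_n$, $n\ge0$, with $\operatorname{dist}(S_{\mathbf i}K,S_{\mathbf j}K)\le L\lambda^n$.*

*Proof.* We may assume that the two cylinders are disjoint. Let $m<n$ be the last generation in which their ancestors intersect. The ancestors in $\Sigma_{m+1}$ arise by appending at most one letter to each word. So, up to similarity, they form one of finitely many pairs of disjoint sets, and their distance is at least $c\lambda^m$.

Hence $n-m$ is bounded. Thus $\mathbf i$ and $\mathbf j$ arise from a touching pair by appending boundedly many letters. $\square$

**Proposition 4.3.** *There are sets $F_1,\dots,F_m$, $m\ge1$, each a finite union of similar copies of $K$, and numbers $f_1,\dots,f_m>0$, such that*
$$r^{d-D}\pi_0(r)=\sum_{\tau=1}^mf_\tau V_{F_\tau}(r)\qquad(0<r<1). \tag{4.1}$$

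*Proof.* Join two cylinders from $\Sigma_n$ if their distance is at most $2\lambda^n$. Call the union of a connected component of this graph a *cluster*. By Lemma 4.1, clusters have diameter at most $C\lambda^n$.

The numbers $r_{\mathbf i}\lambda^{-n}$, $\mathbf i\in\Sigma_n$, take finitely many values. So by Lemma 4.2, every cluster magnified by $\lambda^{-n}$ is congruent to one of finitely many sets $F_\tau$. Let $N_n(\tau)$ count the clusters of type $\tau$.

For $r<1$, the $\lambda^nr$-neighbourhoods of different clusters are disjoint. Therefore
$$\lambda^{n(D-d)}V_K(\lambda^nr)=\sum_\tau\lambda^{nD}N_n(\tau)\,V_{F_\tau}(r).$$
The coefficients are bounded, so they converge along a subsequence. The left side tends to $r^{d-D}\pi_0(r)>0$ by (1.1). Discard the terms whose limiting coefficient is zero. $\square$

**Lemma 4.4.** *Let $F$ be a finite union of similar copies of $K$. Then $F$ satisfies (C2), and $F$ has a neck of level less than $1/2$.*

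*Proof.* For (C2) it suffices to consider a Lipschitz map $y:T\to K$ with $T\subseteq\mathbb R$ compact. Suppose that $y'(t)\neq0$ at a density point $t$ of $T$. Then, as $\sigma\searrow0$, the set $y(T\cap[t,t+\sigma])$ contains an $o(\sigma)$-chain of diameter at least $|y'(t)|\sigma/2$. This contradicts Lemma 4.1.

Next choose distinct points $y_0,y_1\in F$ with $|y_0-y_1|<1$. Choose a relatively open and closed set $A\subseteq F$ containing $y_0$ but not $y_1$. Let $y\in A$ and $z\in F\setminus A$ be a closest pair, so that $|y-z|<1$.

Any other point of the closed ball with diameter $[y,z]$ is at distance less than $|y-z|$ from both $y$ and $z$. Such a point can belong neither to $A$ nor to $F\setminus A$. Hence $(y+z)/2$ is a neck. $\square$

## 5. Proving that $K$ is convex at its feet

Hypotheses (i) and (ii) enter the proofs only through this section. Let $F$ be a finite union of similar copies of $K$. By a cylinder of $F$ we mean a cylinder of one of these copies.

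If $y\in\Pi(x)$ and $\nu=(x-y)/\rho_F(x)$, then the open ball $B(x,\rho_F(x))$ misses $F$. This gives
$$\langle z-y,\nu\rangle\le\frac{|z-y|^2}{2\rho_F(x)}\qquad(z\in F). \tag{5.1}$$

**Lemma 5.1.** *If the rotation group is finite, then $F$ satisfies (C1). Moreover, for each $r>0$, the feet of all points $x$ with $\rho_F(x)\ge r$ lie in a finite union of similar copies of faces of $K$.*

*Proof.* Fix a unit vector $\omega$. For a cylinder $E$ and one of its $N$ children $E'$, consider the number
$$\frac{\max_E\langle\cdot,\omega\rangle-\max_{E'}\langle\cdot,\omega\rangle}{\operatorname{diam}E}.$$
Cylinders have only finitely many orientations, so this number takes finitely many values. Choose $\varepsilon=\varepsilon(\omega)>0$ such that every positive value exceeds $2\varepsilon$.

Suppose that $y\in\Pi(x)$, that $|\nu-\omega|<\varepsilon$, and that $E\ni y$ is a cylinder with $\operatorname{diam}E\le\varepsilon\rho_F(x)$. By (5.1),
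$$\langle z-y,\omega\rangle\le2\varepsilon\operatorname{diam}E\qquad(z\in E).$$
So a child of $E$ containing $y$ has the same maximum as $E$. Repeating the argument along an address of $y$, we find that $y$ maximises $\langle\cdot,\omega\rangle$ over $E$.

Cover $F$ by finitely many such small cylinders. Those not containing $y$ stay away from $y$, so the choice $\omega=\nu$ gives (C1). For the second assertion, cover the unit sphere by finitely many balls $B(\omega,\varepsilon(\omega))$, and cover $F$ by finitely many cylinders of diameter at most $r\min\varepsilon(\omega)$. $\square$

**Lemma 5.2.** *If the convex hull $P$ of $K$ is a polytope, then $F$ satisfies (C1).*

*Proof.* We may work with one copy, which we take to be $K$. Let $y\in K$ and $\nu$ satisfy (5.1), and let $i_1i_2\dots$ be an address of $y$. Put
$$P_j=S_{i_1\dots i_j}P,\qquad \ell_j=\operatorname{diam}P_j,\qquad R_j=O_{i_1}\cdots O_{i_j}.$$
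We show that some $P_j$ lies in the half-space $\{\langle\cdot-y,\nu\rangle\le0\}$. This suffices, because the set of addresses of $y$ is compact.

Let $\Omega$ be the set of limit points of the sequence $R_j^{-1}\nu$. Let $P(\omega)$ be the face of $P$ on which $\langle\cdot,\omega\rangle$ is maximal. Choose $\omega_*\in\Omega$ for which $k=\dim P(\omega_*)$ is as small as possible. Then choose $\omega_j\in\Omega$ such that $\nu_j=R_j\omega_j\to\nu$ and $\omega_j=\omega_*$ for infinitely many $j$.

The face $\Phi_j=S_{i_1\dots i_j}P(\omega_j)$ of $P_j$ has dimension at least $k$. For $z\in\Phi_j$ we have $\langle z-y,\nu_j\rangle\ge0$, while (5.1) gives $\langle z-y,\nu\rangle\le C\ell_j^2$. Hence
$$\sup_{z\in\Phi_j}|\langle z-y,\nu\rangle|=o(\ell_j). \tag{5.2}$$

Fix a large $m$ with $\omega_m=\omega_*$, and let $A$ be the affine hull of $\Phi_m$. There is $\eta>0$, depending only on $P$ and $\omega_*$, such that
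$$\langle a-z,\nu_m\rangle\ge\eta\operatorname{dist}(z,A)\qquad(a\in A,\ z\in P_m). \tag{5.3}$$
Indeed, this holds at the vertices of $P_m$, and it extends to $P_m$ by convexity.

We claim that $\Phi_j\subseteq A$ for all $j\ge m$. Suppose that $\Phi_j\subseteq A$. Since $\dim\Phi_j\ge k$, the face $\Phi_j$ spans $A$. For $a\in\Phi_j$ and $z\in\Phi_{j+1}$, (5.2) and (5.3) give
$$\eta\operatorname{dist}(z,A)\le\langle a-z,\nu\rangle+|\nu_m-\nu|\,\ell_j\le\varepsilon_m\ell_j,$$
where $\varepsilon_m\to0$ as $m\to\infty$.

The pair $(P_j,P_{j+1})$ is similar to one of the $N$ pairs $(P,S_iP)$. So a vertex of $P_{j+1}$ either lies in the affine hull of a given face of $P_j$, or is at distance at least $c\ell_j$ from it. For large $m$, all vertices of $\Phi_{j+1}$ therefore lie in $A$. This proves the claim.

It follows that $y\in A$. The faces $\Phi_j$ span $A$, and each is a copy of one of finitely many polytopes, scaled by $\ell_j$. So (5.2) forces $\nu\perp A$. Finally, let $z\in P_m$, and let $a$ be its orthogonal projection onto $A$. Then
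$$\langle z-y,\nu\rangle=\langle z-a,\nu\rangle\le-(\eta-|\nu-\nu_m|)\,|z-a|\le0 .\qquad\square$$

## 6. Analysis of the measure $\Theta$

Let $F\subseteq\mathbb R^d$ be non-empty and compact, and write $\rho=\rho_F$. The function
$$u(x)=\tfrac12\big(|x|^2-\rho(x)^2\big)=\max_{y\in F}\big(\langle x,y\rangle-\tfrac12|y|^2\big)$$
is convex, and its subdifferential at $x$ is $\operatorname{conv}\Pi(x)$. Its distributional Laplacian
$$\Theta=\Theta_F=\Delta u$$
is therefore a non-negative Radon measure.

The vector field $p=\rho\nabla\rho=x-\nabla u$ is locally bounded and locally of bounded variation. It satisfies $|p|=\rho$ almost everywhere, and $\operatorname{div}p=d\,\mathcal L^d-\Theta$.

We use the following facts about bounded functions of bounded variation [AmFuPa, Chapter 3].

- Their derivatives vanish on $\mathcal H^{d-1}$-null sets.
- The limit $\bar f(x)$ of the averages of $f$ over small balls centred at $x$ exists $\mathcal H^{d-1}$-almost everywhere.
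- Vol'pert's product rule holds: $\partial(fg)=\bar f\,\partial g+\bar g\,\partial f$.

By upper semicontinuity of the subdifferential,
$$\bar p(x)\in x-\operatorname{conv}\Pi(x)\qquad\text{for $\Theta$-almost all }x. \tag{6.1}$$

**Lemma 6.1.**

1. *On $(0,\infty)$, the image of $\Theta$ under $\rho$ is the distribution $(d-1)V_F'-rV_F''$.*
2. *Let $d=3$, let $X$ be a $C^1$ vector field with compact support in $\mathbb R^3\setminus F$, and let $f$ be a bounded Borel function. Then*
$$\int f(\rho)\langle X,\bar p\rangle\,d\Theta=\int f(\rho)\,\Gamma_X\,dx, \tag{6.2}$$
*where $\Gamma_X=2\langle X,p\rangle+\langle p,(\nabla X)p\rangle-\rho^2\operatorname{div}X$.*

*Proof.* (1) For $f\in C_c^\infty(0,\infty)$, test the formula for $\operatorname{div}p$ against $f(\rho)$. This gives
$$\int f(\rho)\,d\Theta=\int\big(d\,f(\rho)+\rho f'(\rho)\big)\,dx=\int\big(d\,f(r)+rf'(r)\big)\,dV_F(r),$$
and (1) follows.

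(2) The derivative of $p$ is symmetric. So the product rule gives
$$\sum_j\bar p_j\,\partial_jp_i=\sum_j\bar p_j\,\partial_ip_j=\tfrac12\partial_i|p|^2=p_i\,\mathcal L^3 .$$
A second application gives $\operatorname{div}(p\otimes p)=4p\,\mathcal L^3-\bar p\,\Theta$. For smooth $f$, test this against the Lipschitz field $f(\rho)X$:
$$\int f(\rho)\langle X,\bar p\rangle\,d\Theta=\int\Big(4f(\rho)\langle X,p\rangle+f(\rho)\langle p,(\nabla X)p\rangle+\rho f'(\rho)\langle X,p\rangle\Big)dx .$$
Substitute $\rho f'(\rho)p=\nabla(\rho^2f(\rho))-2f(\rho)p$ and integrate by parts. This proves (6.2) for smooth $f$. Both sides are integrals of $f$ against finite signed measures on the line, so (6.2) holds for all bounded Borel $f$. $\square$

The useful feature of (6.2) is that no derivative of $f$ appears. The next lemma describes the geometry near a neck.

**Lemma 6.2.** *Assume (C1). Suppose that the origin is a neck with feet $\pm re_1$, and write $x=(t,\xi)\in\mathbb R\times\mathbb R^{d-1}$. For all sufficiently small $\sigma>0$ the following holds.*

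*For every compact set $G$ with $\pm re_1\in G\subseteq F$ and every $\xi$ with $|\xi|\le\sigma$, there is a point $x=(t,\xi)$ with $|t|\le\sigma$ such that*
$$r^2\le\rho_G(x)^2\le r^2+|\xi|^2,$$
*and such that $x$ has nearest points in $G$ in both half-spaces $\{t\ge r\}$ and $\{t\le-r\}$.*

*Proof.* By (C1), for small $\sigma<r$ every point of $F$ within distance $r+4\sigma$ of the origin has $|t|\ge r$. Put $G_\pm=G\cap\{\pm t\ge r\}$. Then $\rho_G=\min(\rho_{G_+},\rho_{G_-})$ on $\{|t|\le\sigma,\ |\xi|\le\sigma\}$.

At $t=\sigma$ we have
$$\rho_{G_+}\le\sqrt{(r-\sigma)^2+\sigma^2}<r+\sigma\le\rho_{G_-},$$
and at $t=-\sigma$ the order is reversed. So $\rho_{G_+}=\rho_{G_-}$ for some $t$. At that point $\rho_G\ge r$, because $\operatorname{dist}(G_+,G_-)\ge2r$. Also $\rho_G^2\le(r-|t|)^2+|\xi|^2\le r^2+|\xi|^2$. $\square$

## 7. Proving that the density of $\Theta$ only jumps upwards

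In this section $F\subseteq\mathbb R^3$ is any non-empty compact set satisfying (C1) and (C2). Fix $r>0$, and for $0<h<r/2$ put
$$A_h^-=\{r-h<\rho<r\},\qquad A_h^+=\{r\le\rho<r+h\}.$$

**Proposition 7.1.** *Let $n\in\{0,1,\dots,\infty\}$ be the number of necks of level $r$. Then*
$$\liminf_{h\searrow0}\frac{\Theta(A_h^+)-\Theta(A_h^-)}{h}\ \ge\ 4\pi r^2n .$$

We begin with some notation and three lemmas. Let $Z=\{\rho=r\}$. Let $Y$ be the set of points of $Z$ having two feet at distance $2r$ from each other; we call such feet *antipodal*. Both $Z$ and $Y$ are compact.

By (C1), each foot of $x$ is isolated in $\Pi(x)$. Hence $\Pi(x)$ is finite.

**Lemma 7.2.**

1. *The points of $Z$ with two distinct non-antipodal feet lie on countably many Lipschitz curves.*
2. *The points of $Z$ with at least three feet form an $\mathcal H^1$-null set.*

*Proof.* Consider tuples $(x,y_1,y_2)$ for (1) and $(x,y_1,y_2,y_3)$ for (2). Here $x\in Z$, the $y_i$ are distinct feet of $x$, and $x-y_1$, $x-y_2$ are linearly independent. Every point in (2) belongs to such a tuple.

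Cover the set of tuples by countably many compact classes with two properties. First, the inequality in (C1) holds on $F\cap B(y_i,1/l)$ for some $l$ depending only on the class. Second, the diameter of the class is as small as needed below.

Take two tuples in one class, and denote their differences by $\Delta x$ and $\Delta y_i$. Adding the inequalities (C1) for the two tuples gives $|\Delta y_i|^2\le\langle\Delta y_i,\Delta x\rangle$, so
$$|\Delta y_i|\le|\Delta x|.$$
Each of the two points of $Z$ is at distance at least $r$ from the feet of the other. Expanding the squared distances gives
$$|\langle\Delta x,x-y_i\rangle|\le3|\Delta x|^2 .$$
Thus $\Delta x$ is almost perpendicular to both $x-y_1$ and $x-y_2$, and hence almost parallel to a unit vector $e$ depending only on the class. So the class is parametrised by $t=\langle x,e\rangle$ in a compact set $T$, and $x$ and the $y_i$ are Lipschitz functions of $t$. This proves (1).

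For (2), suppose that $\mathcal L^1(T)>0$. For almost all $t\in T$ we have $x'\ne0$ and, by (C2), $y_i'=0$. Differentiating $|x-y_i|^2=r^2$ gives
$$\langle x-y_i,x'\rangle=0\qquad(i=1,2,3).$$
Three distinct points of a sphere are not collinear, so $w=(y_2-y_1)\times(y_3-y_1)\neq0$. The last display shows that $x'$ is parallel to $w$ and that $\langle x-y_1,w\rangle=0$ almost everywhere on $T$. Differentiating this identity gives $\langle x',w\rangle=0$ almost everywhere on $T$, a contradiction. $\square$

**Lemma 7.3.** *There are $C,t_0>0$ such that, for $x\in Z$ and $t<t_0$,*
$$\mathcal L^3(A_h^\pm\cap B(x,t))\le Cht^2,\qquad\Theta(A_h^-\cap B(x,t))\le Cht .$$
*Moreover, each point of $Z\setminus Y$ has a neighbourhood $U$ with $\Theta(A_h^+\cap U)=O(h)$.*

*Proof.* By compactness it suffices to work near one point $x_0\in Z$. Let $y_1,\dots,y_k$ be its feet, and let $E_i$ be the intersection of $F$ with a small closed ball centred at $y_i$. Choose a small open ball $U$ centred at $x_0$ on which $\rho=\min_i\rho_{E_i}$. For $x\in U$ and $y\in E_i$, the vector $x-y$ is then as close to $x_0-y_i$ as we wish. We consider balls with $B(x,2t)\subseteq U$.

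On $U$, the function $\rho_{E_i}$ increases at rate at least $1/2$ in the direction $x_0-y_i$. By Fubini's theorem,
$$\mathcal L^3\big(\{|\rho_{E_i}-r|\le h\}\cap B(x,2t)\big)\le Cht^2. \tag{7.1}$$
This proves the volume estimate.

Let $i\le j$, suppose that $y_i,y_j$ are not antipodal, and put $E=E_i\cup E_j$. The vector $e=2x_0-y_i-y_j$ has positive inner product with both $x_0-y_i$ and $x_0-y_j$. By (6.1), the field $\bar p$ belonging to $E$ satisfies $\langle e,\bar p\rangle\ge c$ on $U$.

Apply (6.2) to $E$ with $X=\varphi e$. Here $0\le\varphi\le1$, $\varphi=1$ on $B(x,t)$, $\varphi$ is supported in $B(x,2t)$, and $|\nabla\varphi|\le C/t$. Then $|\Gamma_X|\le C/t$, and (7.1) gives
$$\Theta_E\big(\{|\rho_E-r|\le h\}\cap B(x,t)\big)\le Cht. \tag{7.2}$$

The points with three or more feet have a subdifferential of dimension at least $2$. They form a countably $1$-rectifiable set [AlAmCa], which is $\Theta$-null. Every other point of $U$ lies in one of the open sets
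$$U_{ij}=\{x\in U:\rho_{E_l}(x)>\rho(x)\text{ for all }l\notin\{i,j\}\},\qquad i\le j .$$
On $U_{ij}$ we have $\rho=\rho_{E_i\cup E_j}$ and $\Theta=\Theta_{E_i\cup E_j}$.

If $y_i,y_j$ are antipodal, then (C1) gives $\operatorname{dist}(E_i,E_j)\ge2r$. So no point of $A_h^-$ has feet in both $E_i$ and $E_j$. Up to a $\Theta$-null set, $A_h^-\cap U$ is therefore covered by the sets $U_{ij}$ with $y_i,y_j$ not antipodal. If $x_0\notin Y$, the same is true of $A_h^+\cap U$. Summing (7.2) over these pairs completes the proof. $\square$

Define the measures
$$\alpha_h^\pm=h^{-1}\mathcal L^3|_{A_h^\pm},\qquad\theta_h^\pm=h^{-1}\Theta|_{A_h^\pm}.$$
By Lemma 7.3, every sequence $h\searrow0$ has a subsequence with two properties:

- $\alpha_h^\pm\to\alpha^\pm$ and $\theta_h^-\to\theta^-$ weakly on $\mathbb R^3$;
- $\theta_h^+\to\theta^+$ vaguely on $\mathbb R^3\setminus Y$.

All the limits are carried by $Z$. The same lemma gives
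$$\alpha^\pm\le C\mathcal H^2,\qquad\theta^-\le C\mathcal H^1. \tag{7.3}$$

**Lemma 7.4.** *Let $Z_0$ be the set of points of $Z\setminus Y$ with at most two feet. Then $\theta^-(Z_0)\le\theta^+(\mathbb R^3\setminus Y)$.*

*Proof.* Put $U_0=\mathbb R^3\setminus(Y\cup F)$. We proceed in three steps.

*Claim 1. We have $\alpha^+=\alpha^-$ on $U_0$.*

Let $\varphi\in C_c^1(U_0)$, and put $f_h(s)=(1-|s-r|/h)_+$. Testing the formula for $\operatorname{div}p$ against $\varphi f_h(\rho)$ gives
$$\int\rho\varphi\,d\alpha_h^+-\int\rho\varphi\,d\alpha_h^-=\int f_h(\rho)\big(\langle\nabla\varphi,p\rangle+3\varphi\big)dx-\int f_h(\rho)\varphi\,d\Theta .$$
By Lemma 7.3 the right side is $O(h)$. This proves Claim 1.

*Claim 2. If $X$ is a $C^1$ vector field with compact support in $U_0$, then*
$$\int\langle X,\bar p\rangle\,d\theta_h^+-\int\langle X,\bar p\rangle\,d\theta_h^-\to0 .$$

By (6.2) this difference equals $\int\Gamma_X\,d\alpha_h^+-\int\Gamma_X\,d\alpha_h^-$. Define $p$ everywhere by a Borel choice of foot. Then $\Gamma_X$ is bounded, and it is continuous at every point with a unique foot. The remaining points of $Z\setminus Y$ are $\alpha^\pm$-null, by Lemma 7.2(1) and (7.3). So the two integrals converge to $\int\Gamma_X\,d\alpha^+$ and $\int\Gamma_X\,d\alpha^-$. These are equal by Claim 1.

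*Conclusion.* Let $x_0\in Z_0$ and $0<\varepsilon<1$. The vectors $x_0-y$, $y\in\Pi(x_0)$, are linearly independent. So there is a vector $e$ whose inner product with each of them is $1$. By (6.1), $|\langle e,\bar p\rangle-1|\le\varepsilon$ on an open neighbourhood $U\subseteq U_0$ of $x_0$.

Apply Claim 2 to $X=\varphi e$, where $0\le\varphi\in C_c^1(U)$. This gives $(1-\varepsilon)\theta^-\le(1+\varepsilon)\theta^+$ on $U$. The same inequality then holds on the union of these neighbourhoods, which contains $Z_0$. Let $\varepsilon\searrow0$. $\square$

*Proof of Proposition 7.1.* We first show that if $B$ is a ball centred at a neck of level $r$, then
$$\liminf_{h\searrow0}\theta_h^+(B)\ge4\pi r^2. \tag{7.4}$$

Use Lemma 6.2 with $G=F$ and with $\sigma$ small. If $h$ is small and $|\xi|^2\le2rh$, the line $t\mapsto(t,\xi)$ contains a point of $A_h^+\cap B$ at which $\partial_tu$ jumps by at least $2r$. Since $u$ is convex, $\Theta\ge\partial_t^2u$. Integrating over $\xi$ gives $\Theta(A_h^+\cap B)\ge2r\cdot2\pi rh$. This proves (7.4).

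If $n=\infty$, the proposition follows from (7.4), because $\theta_h^-(\mathbb R^3)$ is bounded.

Suppose that $n<\infty$. Choose a sequence $h\searrow0$ realising the lower limit, and pass to a subsequence as above. The set $Z\setminus Z_0$ consists of the $n$ necks and the points with at least three feet. By Lemma 7.2(2) and (7.3), it is $\theta^-$-null. So Lemma 7.4 gives
$$\lim\theta_h^-(\mathbb R^3)=\theta^-(Z_0)\le\theta^+(\mathbb R^3\setminus Y).$$

On the other hand, let $\varphi\in C_c(\mathbb R^3\setminus Y)$ with $0\le\varphi\le1$. Apply (7.4) to disjoint balls around the necks that miss the support of $\varphi$. This gives
$$\liminf\theta_h^+(\mathbb R^3)\ge\int\varphi\,d\theta^++4\pi r^2n .$$
Taking the supremum over $\varphi$ and subtracting completes the proof. $\square$

## 8. Proof of Theorem 2.1

Let $F_\tau$ and $f_\tau$ be as in Proposition 4.3, and put $W(s)=s^{3-D}\pi_0(s)$. Each $F_\tau$ satisfies (C1) by Lemma 5.1 or Lemma 5.2, and satisfies (C2) by Lemma 4.4. The set $F_1$ has a neck of some level $r<1/2$.

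Let $m_\tau$ be the image of $\Theta_{F_\tau}$ under $\rho_{F_\tau}$, and put $M=\sum_\tau f_\tau m_\tau$. By (4.1) and Lemma 6.1(1),
$$M=2W'-sW''\qquad\text{on }(0,1).$$
If $\pi_0$ were of class $C^2$, then $M$ would have a continuous density. Hence
$$\frac{M([r,r+h))-M((r-h,r))}{h}\to0\qquad\text{as }h\searrow0 .$$
But Proposition 7.1, applied to each $F_\tau$, shows that the lower limit of this quotient is at least $4\pi r^2f_1>0$. This contradiction proves the theorem. $\square$

## 9. Proof of Theorem 2.3

We first estimate the smoothness of the volume of a ball intersected with a polyhedron.

For $\alpha=j+\gamma$, with $j\ge0$ an integer and $0<\gamma\le1$, write $\mathcal C^\alpha$ for the Hölder space $C^{j,\gamma}$. Put $\mathcal C^0=L^\infty$. Integration maps $\mathcal C^\alpha$ into $\mathcal C^{\alpha+1}$.

For a convex polyhedron $Q\subseteq\mathbb R^k$, possibly unbounded, put
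$$v_Q(s)=\mathcal L^k(Q\cap B(0,\sqrt s))\quad(s>0),\qquad v_Q(s)=0\quad(s\le0).$$
For $k=0$ this is the indicator function of $(0,\infty)$.

Let $Q'$ be a facet of $Q$. Write $a_{Q'}$ for the inner product of its outer unit normal with any of its points. Define $v_{Q'}$ inside the hyperplane of $Q'$, taking as origin the orthogonal projection of $0$. The divergence theorem for the field $x$ on $Q\cap B(0,\sqrt s)$ gives, for almost all $s>0$,
$$k\,v_Q(s)-2s\,v_Q'(s)=\sum_{Q'}a_{Q'}\,v_{Q'}(s-a_{Q'}^2). \tag{9.1}$$

**Lemma 9.1.** *Let $k\ge1$, and let $Q\subseteq\mathbb R^k$ have at most $M$ facets, where $M\ge1$.*

1. *On each compact interval $I\subseteq(0,\infty)$, the $\mathcal C^{(k+1)/2}$ norm of $v_Q$ is at most $C(k,I)M^k$.*
2. *On each compact interval $I\subseteq\mathbb R$, the $\mathcal C^{k/2}$ norm of $v_Q$ is at most $C(k,I)M^k$.*

*Proof.* Statement (2) is trivial for $k=0$. Assume it in dimension $k-1$.

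On $I$, only facets with $a_{Q'}^2\le\max I$ contribute to (9.1), and each of them has at most $M$ facets. So the right side of (9.1) has $\mathcal C^{(k-1)/2}$ norm at most $CM^k$. Also $0\le v_Q(s)\le Cs^{k/2}$. Solving the linear differential equation (9.1) gives (1).

For (2), write $k/2=j+\gamma$ as above. Apply (1) on $[1/4,4]$, together with the scaling identity $v_Q(\sigma s)=\sigma^{k/2}v_{Q/\sqrt\sigma}(s)$. We obtain
$$|v_Q^{(i)}(s)|\le CM^ks^{k/2-i}\qquad(i\le j),$$
and
$$|v_Q^{(j)}(s')-v_Q^{(j)}(s)|\le CM^k(s'-s)^\gamma\qquad(0<s<s'\le4s).$$
The first estimate shows that these derivatives tend to zero at $0$. It also gives the second estimate when $s'>4s$ or $s\le0$. This proves (2). $\square$

For a compact set $G\subseteq\mathbb R^d$, put
$$U_G(s)=V_G(\sqrt s),\qquad T_G(s)=d\,U_G(s)-2s\,U_G'(s).$$
Suppose that $G$ is finite. For distinct $y,z\in G$, let $Q_{yz}$ be the set of points that have both $y$ and $z$ as nearest points in $G$. Regard it as a polyhedron in the bisecting hyperplane, with origin $(y+z)/2$. Summing (9.1) over the Voronoi cells of $G$ gives
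$$T_G(s)=\sum_{\{y,z\}\subseteq G}|y-z|\;v_{Q_{yz}}\big(s-\tfrac14|y-z|^2\big). \tag{9.2}$$

*Proof of Theorem 2.3.* Let $F_\tau$ and $f_\tau$ be as in Proposition 4.3. By Lemma 5.1, each $F_\tau$ satisfies (C1). Let $r<1/2$ be the level of a neck of $F_1$, and put $s_0=r^2$. Assume that $\pi_0$ is of class $C^\infty$.

*Step 1. Finite approximations.* Let $F$ be one of the sets $F_\tau$, and let $E$ be the set of feet of points $x$ with $\rho_F(x)\ge r/2$. By Lemma 5.1 and the hypothesis on faces, there is $\delta<(d+1)^{-2}$, common to all $\tau$, such that $E$ has an $\varepsilon$-dense subset with at most $C\varepsilon^{-\delta}$ points.

Add to this subset a fixed finite $(r/4)$-dense subset of $F$. If $\tau=1$, add also the two feet of the neck. We obtain a finite set $G=G_\tau\subseteq F$ with at most $M=C\varepsilon^{-\delta}$ points. It satisfies
$$\rho_F\le\rho_G\le\rho_F+\varepsilon\ \text{ on }\{\rho_F\ge r/2\},\qquad\rho_G\le3r/4\ \text{ elsewhere}. \tag{9.3}$$
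The function $V_F$ is locally Lipschitz on $(0,\infty)$ [St]. So, on a fixed neighbourhood of $s_0$,
$$|U_F-U_G|\le C\varepsilon. \tag{9.4}$$

*Step 2. A gap below $2r$.* We claim that there is $\kappa>0$ such that the following holds for all $\varepsilon<\kappa$. If
$$r-\kappa<\tfrac12|y-z|<r,$$
then $Q_{yz}$ does not meet $\{\rho_G<r+\kappa\}$.

Otherwise, let $\kappa\to0$ and pass to a subsequence along which $y$, $z$ and a point $x\in Q_{yz}\cap\{\rho_G<r+\kappa\}$ converge. By (9.3), the limit of $x$ is at distance $r$ from $F$, and the limits of $y$ and $z$ are two antipodal feet of it. By (C1), points of $F$ near these two feet are at distance at least $2r$ from each other. This contradicts $|y-z|<2r$.

*Step 3. Splitting $T_G$.* By (9.2) and Step 2, on a fixed neighbourhood of $s_0$ we have
$$T_G=T_G^-+T_G^+ .$$
Here $T_G^-$ collects the pairs with $|y-z|\le2(r-\kappa)$, and $T_G^+$ collects the pairs with $|y-z|\ge2r$.

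In $T_G^-$, the arguments of the functions $v_{Q_{yz}}$ are bounded away from zero. There are at most $M^2$ pairs. So Lemma 9.1(1), with $k=d-1$, gives
$$\|T_G^-\|_{\mathcal C^{d/2}}\le CM^{d+1}. \tag{9.5}$$

The function $T_G^+$ is non-negative and non-decreasing, and it vanishes for $s\le s_0$.

For $\tau=1$, apply Lemma 6.2. It shows that the parts of the polyhedra $Q_{yz}$ with $|y-z|\ge2r$ that lie in $\{\rho_G^2<s_0+h/2\}$ have projections covering the ball $\{|\xi|^2<h/2\}$. Hence, for small $h$ and uniformly in $\varepsilon$,
$$T_{G_1}^+(s_0+h/2)\ge ch^{(d-1)/2}. \tag{9.6}$$

*Step 4. A one-sided difference.* Fix a smooth function $\varphi\ge0$ with compact support in $(1/2,1)$ and integral $1$. Define
$$L_hT=\int\varphi(t)\sum_{j=0}^d(-1)^j\binom dj\,T\big(s_0+(t-j)h\big)\,dt .$$
Only the term $j=0$ samples points to the right of $s_0$. Therefore $L_hT_G^+\ge0$ for every $\tau$, and (9.6) gives $L_hT_{G_1}^+\ge ch^{(d-1)/2}$.

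The other contributions are small.

- By (9.5), $|L_hT_G^-|\le CM^{d+1}h^{d/2}$.
- By (9.4) and integration by parts in $t$, $|L_h(T_F-T_G)|\le C\varepsilon/h$.
- By (4.1), $\sum_\tau f_\tau T_{F_\tau}$ is smooth near $s_0$. So $\sum_\tau f_\tau L_hT_{F_\tau}=O(h^d)$.

Combining these estimates, we obtain
$$h^{(d-1)/2}\le C\big(h^d+\varepsilon h^{-1}+\varepsilon^{-\delta(d+1)}h^{d/2}\big). \tag{9.7}$$

Since $\delta<(d+1)^{-2}$, we can choose $b>(d+1)/2$ with $b\delta(d+1)<1/2$. With $\varepsilon=h^b$, the right side of (9.7) is $o(h^{(d-1)/2})$. This contradiction proves the theorem. $\square$

# Part 3: Proof of the Result from Section 3

## 10. Proof of Theorem 3.1

Put $g_q(r)=r^{\beta(q)}V^q_{\mu,r}(K)$ and $w_i=p_i^qr_i^{\beta(q)}$, so that $\sum_iw_i=1$. Let $r_0$ be half the smallest distance between two of the sets $S_iK$.

If $r<r_0$, a ball of radius $r$ meets at most one set $S_iK$. A change of variables therefore gives
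$$g_q(r)=\sum_iw_i\,g_q(\lambda^{-k_i}r)\qquad(r<r_0). \tag{10.1}$$
Define
$$\Psi_q(r)=\sum_iw_i\sum_{j=0}^{k_i-1}g_q(\lambda^{-j}r).$$
By (10.1), $\Psi_q(r)=\Psi_q(r/\lambda)$ for $r<r_0$. Consequently, if $g_q(r)$ converges as $r\searrow0$, then $\Psi_q$ is constant on $(0,r_0)$.

For $q=0$, the same periodicity and (1.1) give
$$\Psi_0=\Big(\sum_ik_ir_i^D\Big)\pi_0\qquad\text{on }(0,r_0).$$
By Theorem 2.1 or Theorem 2.3, there are $r',r''<r_0$ with $\Psi_0(r')\neq\Psi_0(r'')$.

On $\{\rho_K<r\}$ we have $0<\mu(B(x,r))\le1$. So for fixed $r$, the function $q\mapsto V^q_{\mu,r}(K)$ is holomorphic for $\operatorname{Re}q>0$ and continuous on $[0,\infty)$. The function $\beta$ is real analytic by the implicit function theorem.

It follows that $q\mapsto\Psi_q(r')-\Psi_q(r'')$ is real analytic on $(0,\infty)$, continuous at $0$, and non-zero at $0$. It therefore has only finitely many zeros in each bounded subinterval of $[0,\infty)$. Every $q$ for which $g_q$ converges is one of these zeros. $\square$
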